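\documentclass[aps,prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\text{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\SBH}{S_{BH}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mC}{\mathcal{C}}

\begin{document}

\title{Evaporating black holes and the cost of regrowing soft hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soft hair and infalling observers can remove the firewall by decoupling early and late Hawking radiation. The hair-loss paradox is the estimate that this mechanism fails when the black hole is down to a few qubits. We replace the estimate by a sharp law. It holds for arbitrary unitary black hole dynamics, and for an observer with unlimited memory who may regrow the hair by sending in entangled radiation. The law gives the least entropy that she must read out of the black hole or its radiation to reach a given mass in a given time with a smooth horizon, and an explicit construction attains it. Without an extensive readout, the firewall returns at a finite fraction of the initial mass $M_0$, so no modification of the end stage can prevent it. Postponing it to the Planck scale takes a time of at least order $M_0^5$, even if all the initial entropy is hair.
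\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

An evaporating black hole sets unitarity against the equivalence principle \cite{Hawking}. The conflict takes its sharpest form in the firewall argument \cite{Mathur,AMPS}. A smooth horizon needs each Hawking mode $H$ to be purified by an interior partner $P$. For an old black hole, unitarity needs $H$ to be entangled with the early radiation $R$. Monogamy of entanglement forbids having both.

One response is that the entanglement with $R$ is too hard to extract \cite{HH}. Another is that an additional system removes it. Yoshida showed that an infalling observer $O$ decouples $H$ from $R$ if the black hole scrambles \cite{Yoshida}. Pasterski and Verlinde identified the relevant degrees of freedom with the soft hair $S$ \cite{HPS}, which the observer measures \cite{PV,ChengAn}. Earlier, Braunstein, Pirandola and \.Zyczkowski had argued that maximal entanglement with an exterior system delays the firewall until the Planck scale \cite{BPZ}.

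Cheng pointed out a difficulty with such schemes \cite{Cheng}. The decoupling error of a scrambling black hole is of order $d_H^2/d_S^2$, where $d$ denotes a Hilbert space dimension, and $d_S$ cannot exceed the dimension of the black hole. The error is therefore no longer small when a few qubits remain. This is the \emph{hair-loss paradox}. A later paper proposed to avoid it through an increase of the entropy at the end stage \cite{Cheng23}.

This argument leaves three questions open. First, $d_S\gg d_H$ is only a sufficient condition: a black hole that emits its hair directly decouples exactly with $d_S=d_H$. Second, the argument treats one emission with fresh hair, although each emission uses some hair up. Third, the observer can regrow the hair, by sending in entangled quanta or by measuring again. Partial answers exist. Page found the entropy curves of a black hole that is entangled with a passive reference system and evaporates in empty space \cite{Page}. Susskind noted that infalling matter can rejuvenate the horizon \cite{Susskind}. The purifier of a thermal bath is known to matter for interior reconstruction in two-dimensional gravity \cite{Chen}. We know of no bound that covers all strategies of the observer.

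In this letter we prove such a bound and show that it is attained. Let $Q$ be the entropy that the observer reads out, and $\mE$ the total decoupling error. To reach mass $M$ within time $\tau$ one needs
\be
Q+\mE\;\geq\; K_0+\Sigma_*(M,\tau)-2\SBH(M)\,.
\ee
Here $K_0\geq0$ depends on the initial state. The function $\Sigma_*$ is the least thermodynamic entropy production compatible with $M$ and $\tau$, and we determine it for arbitrary greybody factors.

The mechanism is easy to picture. Hair that is sent in carries energy, and radiating this energy away again uses up at least as much hair as was gained. Every unit of entropy production turns half a unit of the black hole's capacity from hair into entanglement with $R$. Only a readout undoes this, and evaporation in finite time always produces entropy \cite{Zurek}.

\section{Soft hair during the evaporation}
\label{setup}

We use Planck units and natural logarithms. A Schwarzschild black hole $B$ has $\SBH=4\pi M^2$ and inverse temperature $\beta=8\pi M$, with initial values $S_0$ and $\beta_0$. We write $S(\cdot)$ for von Neumann entropy, $S(B|R)=S(BR)-S(R)$, and $D(\cdot\|\cdot)$ for relative entropy.

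The state used in \cite{PV,Cheng} is
\be
\ket{\Psi_0}=\frac{1}{\sqrt{d_Cd_S}}\sum_{f,j}\ket{f}_S\ket{j}_C\ket{f}_O\ket{j}_R\,,
\label{Psi0}
\ee
where the black hole consists of the hair $S$ and a code subspace $C$. We allow any pure initial state of $BOR$ with finite $S(R)$, and define
\be
K_0=S_0-S(B|R)_{\rm initial}\,.
\ee
For (\ref{Psi0}), $K_0=S_0+\ln d_C-\ln d_S$. This equals $2\ln d_C$ when $S$ and $C$ fill the black hole. A black hole formed in a pure state has $K_0=S_0$.

We divide the evaporation into steps of duration $L\beta$, where $L$ is a constant and $\beta$ is taken at the start of the step. Each step involves the same finite list of bosonic wave packets $i$. They have dimensionless frequencies $w_i=\beta\omega_i>0$, greybody factors $0<\Gamma_i\leq1$ and Hawking occupations $n_i=1/(e^{w_i}-1)$. The results hold for every such list. For massless fields one takes $w$ in multiples of $2\pi/L$, and as the list is refined,
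\be
\frac1L\sum_i\;\to\;\sum_{\rm channels}\int_0^\infty\frac{dw}{2\pi}\,.
\ee

A step has three stages.
\begin{enumerate}
\item The observer releases ingoing modes $X$ with finite mean occupations $x_i$. Their state is otherwise arbitrary, as is their entanglement with other systems.
\item The black hole emits the near-horizon modes $H$ by an isometry $B\to B'H$.
\item The potential barrier acts as a beam splitter $XH\to YZ$ with transmissivities $\Gamma_i$. The escaping modes $Y$ join $R$. The modes $Z$ are absorbed by an isometry $B'Z\to B$.
\end{enumerate}

Between steps, each of $B$, $O$ and $R$ may evolve isometrically, and the observer has three more options. She may pass any system of finite entropy to $R$. She may drop in a body, for instance a colleague, whose entropy is at most the increase of $\SBH$ that it causes. Finally, she may perform a \emph{readout}: an isometry splits a system $F$ off $B$ or $R$, and $F$ joins $O$. A readout takes no time or energy. It is charged as follows:
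\begin{itemize}
\item $S(F)$ if $F$ comes from $B$, as in a measurement of the soft hair;
\item $S(F)$ if $F$ is a classical record from $R$, of which $R$ keeps a copy;
\item $2S(F)$ if $F$ is any other part of $R$.
\end{itemize}
We call the total charge $Q$.

We make three assumptions.

\noindent\textbf{(A1)} These are the only operations. The isometries are arbitrary, and the dimension of $O$ is unlimited.

\noindent\textbf{(A2)} Between steps, $S(B)\leq\SBH(M)$.

\noindent\textbf{(A3)} The mean fluxes are Hawking's. The occupations of $H$ are $n_i$, and those of $Y$ are
\be
y_i=(1-\Gamma_i)x_i+\Gamma_in_i\,.
\ee
In a step the mass changes by
\be
\Delta M=-q/\beta\,,\qquad q=\sum_iw_i(y_i-x_i)\,.
\label{mass}
\ee

For $x_i=0$, Eq.~(\ref{mass}) is the usual evaporation law $dM/dt=-\alpha/\beta^2$. The constant $\alpha$ and the lifetime $t_0$ are
\be
\alpha=\frac1L\sum_iw_i\Gamma_in_i\,,\qquad t_0=\frac{\beta_0^3}{24\pi\alpha}\,.
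\ee

We will use $g(x)=(1+x)\ln(1+x)-x\ln x$, the entropy of the thermal state $\gamma_x$ of a mode with occupation $x$. Note that $g'(n_i)=w_i$. For any state of a mode with mean occupation $\bar x$,
\be
-\langle\ln\gamma_x\rangle=g(x)+g'(x)(\bar x-x)\;\geq\; g(\bar x)\,.
\label{cross}
\ee
We write $\gamma_H$, $\gamma_X$, $\gamma_Y$ for the product thermal states with occupations $n_i$, $x_i$, $y_i$.

\section{Fidelity of the reconstruction}
\label{fidelity}

Consider step $k$ just after the emission of $H$. The partners must commute with the exterior systems $X$ and $R$. They are therefore reconstructed by a channel $B'O\to P$, which we allow to depend on the state. The horizon is smooth if $HP$ is in the thermofield double state. We define the decoupling error by
\be
\mE_k=D(\rho_{HXR}\,\|\,\gamma_H\otimes\rho_{XR})\,,\qquad \mE=\sum_k\mE_k\,.
\ee
By Uhlmann's theorem, some channel achieves at least the fidelity between the two states in this formula, which is at least $e^{-\mE_k}$. We need the opposite direction as well: a large error must imply a firewall for \emph{every} channel.

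Fix any channel. For one mode, let $h$ and $p$ annihilate $H_i$ and $P_i$. The infalling vacuum is annihilated by
\be
b_1=\sqrt{n+1}\,h-\sqrt n\,p^\dagger,\quad b_2=\sqrt{n+1}\,p-\sqrt n\,h^\dagger .
\ee
The mean number of firewall quanta in the mode is $N_i=\langle b_1^\dagger b_1+b_2^\dagger b_2\rangle$. Purity of the global state, data processing and strong subadditivity give
\begin{align}
\mE_k&=S(H|B'O)+\sum_ig(n_i)\nonumber\\
&\leq\sum_i\big[S(H_i|P_i)+g(n_i)\big]\,.
\end{align}

To bound each term we compare with a Gaussian state, as in \cite{EW}. Let $\varsigma$ be thermal in $b_1$ and $b_2$, each with occupation $N_i/2$. Its marginal $\varsigma_P$ is thermal with some occupation $n'\geq n$. Monotonicity of relative entropy under tracing out $H_i$ gives
\be
S(H_i|P_i)\leq-\langle\ln\varsigma\rangle+\langle\ln\varsigma_P\rangle\,.
\ee
The first term equals $2g(N_i/2)$. For the second, the identity $h^\dagger h-p^\dagger p=b_1^\dagger b_1-b_2^\dagger b_2$ and (A3) imply $\langle p^\dagger p\rangle\geq n-N_i$. Since $0<g'(n')\leq w$, Eq.~(\ref{cross}) gives $-\langle\ln\varsigma_P\rangle\geq g(n)-wN_i$. Hence
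\be
\mE_k\leq\sum_i\big[2g(N_i/2)+w_iN_i\big]\,.
\ee

Suppose that $\mathcal M$ modes are emitted in total and contain $N$ firewall quanta. Concavity of $g$ yields
\be
\mE\leq2\mathcal M\,g\!\left(\frac{N}{2\mathcal M}\right)+w_{\max}N\,.
\label{quanta}
\ee
Take a time of order $t_0$, during which the mass stays above a fixed fraction of $M_0$. Then $\mathcal M=O(S_0)$. So an error $\mE$ of order $S_0$ forces a number of firewall quanta of order $S_0$, whichever reconstruction is used.

\section{Hair-loss law}
\label{law}

We now follow $S(B|R)$ through the evaporation. It measures the remaining hair, since $\frac12[\SBH+S(B|R)]=\ln d_S$ when $S$ and $C$ in (\ref{Psi0}) fill the black hole. By (A2) and the Araki--Lieb inequality,
\be
S(B|R)\geq-\SBH(M)\,.
\label{AL}
\ee

Consider first one step. All its operations after the release of $X$ are isometries, so the final entropy of $BRY$ equals the initial entropy of $BRX$. Strong subadditivity, used as in \cite{Mathur,AMPS}, gives $S(BRX)\leq S(BR)+S(X|R)$. Therefore
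\be
\Delta S(B|R)\leq S(X|R)-S(Y|R)\,.
\label{ssa}
\ee
The barrier, followed by tracing out $Z$, maps $\gamma_H\otimes\gamma_X$ to $\gamma_Y$. Monotonicity of relative entropy then gives
\begin{align}
D(\rho_{YR}\|\gamma_Y\otimes\rho_R)&\leq D(\rho_{HXR}\|\gamma_H\otimes\gamma_X\otimes\rho_R)\nonumber\\
&=\mE_k+D(\rho_{XR}\|\gamma_X\otimes\rho_R)\,.
\label{mono}
\end{align}
This is the standard way to bound the entropy gain of a channel \cite{Holevo}. By (A3) and (\ref{cross}), the left side is $\sum_ig(y_i)-S(Y|R)$. The last term is $\sum_ig(x_i)-S(X|R)$. Combining this with (\ref{ssa}), we find
\be
\Delta S(B|R)\leq\mE_k-q-\sigma\,,
\label{step}
\ee
where $\sigma=\sum_i\sigma_i(x_i)$ and
\be
\sigma_i(x_i)=g(y_i)-g(x_i)-w_i(y_i-x_i)\,.
\ee
The quantity $\sigma$ is the thermodynamic entropy production of the step. The observer's memory has dropped out, and only her mean occupations remain.

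Consider next the operations between steps. Passing a system to $R$ cannot raise $S(B|R)$. Dropping in a body raises it by at most the entropy of the body. A readout $B\to B'F$ changes it by $-S(F|B'R)\leq S(F)$. A readout $R\to R'F$ changes it by
\be
S(F|R')-S(F|BR')\leq S(F|R')+S(F)\,.
\ee
Here $S(F|R')\leq S(F)$ in general, and $S(F|R')\leq0$ if $R'$ holds a copy of a classical record. So no readout raises $S(B|R)$ by more than its charge.

It remains to optimize over the occupations. Dropping the mode index, we have $\sigma_i(n)=\sigma_i'(n)=0$ and
\be
\sigma_i''(x)=\frac1{x(x+1)}-\frac{(1-\Gamma)^2}{y(y+1)}>0\,.
\label{convex}
\ee
Positivity follows from $y>(1-\Gamma)x$. Also, $\sigma_i'\to-\infty$ as $x\to0$. For $u\geq0$ define the Legendre transform
\be
\psi(u)=\frac1L\sum_i\max_{x\geq0}\big[u\,w_i\Gamma_i(n_i-x)-\sigma_i(x)\big]\,.
\label{psi}
\ee
Each maximizer $x_i(u)$ is unique, and solves
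\be
g'(x)-(1-\Gamma)g'(y)=(1+u)\,w\Gamma\,.
\label{optx}
\ee
It decreases continuously from $n_i$ to $0$ as $u$ grows. Hence $\psi(0)=0$, and
\be
\psi'(u)=\frac1L\sum_iw_i\Gamma_i\big(n_i-x_i(u)\big)
\ee
increases from $0$ to $\alpha$. In particular $\psi$ is invertible. By definition, every step obeys $\sigma\geq uq-L\psi(u)$ for all $u\geq0$.

Fix $\lambda\geq0$, and set
\begin{align}
u_\lambda(M)&=\psi^{-1}(\lambda\beta)\,,\nonumber\\
V(M)&=\int_0^M(1+u_\lambda)\,\beta\,dM'\,.
\end{align}
The integrand increases with the mass, so $V$ is convex. In a step that starts at mass $M$, choose $u=u_\lambda(M)$. Then $L\psi(u)=\lambda\Delta t$, and (\ref{step}) and (\ref{mass}) give
\begin{align}
\Delta S(B|R)&\leq\mE_k+V'(M)\Delta M+\lambda\Delta t\nonumber\\
&\leq\mE_k+\Delta V+\lambda\Delta t\,.
\label{calib}
\end{align}
This holds for either sign of $\Delta M$, so growing the black hole first does not evade it. A dropped body obeys $\Delta S(B|R)\leq\Delta\SBH\leq\Delta V$. Summing over a history that ends at mass $M$ within time $\tau$, we obtain
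\be
S(B|R)-(S_0-K_0)\leq V(M)-V(M_0)+\lambda\tau+\mE+Q\,.
\label{sum}
\ee
Now use (\ref{AL}) and
\be
V(M_0)-V(M)=S_0-\SBH(M)+\int_M^{M_0}u_\lambda\beta\,dM'\,,
\ee
and optimize over $\lambda$. The result is $Q+\mE\geq\mC$, where
\begin{align}
\mC(M,\tau)&=K_0+\Sigma_*(M,\tau)-2\SBH(M)\,,\label{cost}\\
\Sigma_*(M,\tau)&=\sup_{\lambda\geq0}\left[\int_M^{M_0}u_\lambda\,\beta\,dM'-\lambda\tau\right].\label{Sigma}
\end{align}
No limit of large $S_0$ has been taken.\footnote{Exact fluxes in $Y$ are not essential. Suppose that its occupations deviate from $y_i$ by $e_i$ and that the mass follows the true flux. Then (\ref{cross}) and (\ref{mono}) give (\ref{calib}) with $\sum_i[(1+u)w_i-g'(y_i)]e_i$ added to $\mE_k$.}

The function $\Sigma_*$ is the entropy production of a definite history. Let $\mu=M/M_0$. If the observer chooses the occupations $x_i(u_\lambda)$ at each mass, then $dM/dt=-\psi'(u_\lambda)/\beta^2$. In the continuum the duration is
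\be
\tau(\lambda)=\int_M^{M_0}\frac{\beta^2\,dM'}{\psi'(u_\lambda)}\,.
\label{taul}
\ee
This decreases continuously from infinity to the free evaporation time $(1-\mu^3)t_0$. The bracket in (\ref{Sigma}) has derivative $\tau(\lambda)-\tau$, so it is largest when $\tau(\lambda)=\tau$. Along this history $\sigma=uq-L\psi(u)$, and the total of $\sigma$ is therefore $\Sigma_*$. In Appendix~\ref{sat} we build a unitary evaporation that follows this history with a smooth horizon. Together, the two results are the following.

\medskip
\noindent\textbf{Hair-loss law:} \textit{(i) Every evaporation that obeys (A1)--(A3) and reaches a mass $M\leq M_0$ within time $\tau$ satisfies}
\be
Q+\mE\geq\mC(M,\tau)\,.
\label{main}
\ee
\textit{(ii) The bound is sharp. Start from (\ref{Psi0}) with $\ln d_S=aS_0$, $\ln d_C=cS_0$ and $a+c<1$. Fix $a$, $c$, the list of modes, $0<\mu<1$, $\tau/t_0>1-\mu^3$ and $\epsilon>0$. For all large $S_0$ there is an evaporation obeying (A1)--(A3) that reaches a mass at most $M$ within time $(1+\epsilon)\tau$, with}
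\be
Q\leq\max(\mC,0)+\epsilon S_0\,,\qquad\mE\leq\epsilon S_0\,.
\ee
\textit{In every step its partners can be reconstructed with fidelity at least $1-\epsilon$. If $\mC<0$, it uses no readout.}
\medskip

Thus $\mC=0$ marks the smallest black hole that can be reached with a smooth horizon and without an extensive readout. Beyond this point the observer must either read out the entropy $\mC$ or, by (\ref{quanta}), meet extensively many firewall quanta. We draw four consequences.

\emph{No strategy restores the initial deficit.} Since $\Sigma_*\geq0$, a smooth horizon without readout requires $\SBH(M)\geq K_0/2$. A black hole formed in a pure state cannot be taken below half its area, whatever is sent in and however long one waits. When $S$ and $C$ fill the black hole, the limit is $\SBH=\ln d_C$.

\emph{Free evaporation.} At $\tau=(1-\mu^3)t_0$ the optimal occupations vanish. Then $\Sigma_*=(\xi-1)(1-\mu^2)S_0$, where $\xi$ is the ratio of emitted entropy to lost Bekenstein--Hawking entropy. The threshold is
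\be
\mu^2=\frac{\xi-1+K_0/S_0}{\xi+1}\,.
\ee
This agrees with the turning point of the radiation entropy found by Page, who also computed $\xi\approx1.485$ for photons and gravitons \cite{Page}. Even for $K_0=0$, where all the entropy is hair, it gives $M\approx0.44M_0$. Completing the evaporation smoothly then costs $Q\approx0.485S_0$. The delay to the Planck scale in \cite{BPZ} corresponds to the reversible value $\xi=1$.

\emph{The price of going further.} For $x\leq n$ we have $x\leq y\leq n$, and (\ref{convex}) gives
\be
\sigma_i''(x)\geq\frac{\Gamma(2-\Gamma)}{n(n+1)}\,,
\ee
with equality at $x=n$. Inserting this in (\ref{psi}), we find
\be
\psi(u)\leq\kappa u^2\,,\qquad\kappa=\frac1L\sum_i\frac{w_i^2\,\Gamma_i\,n_i(n_i+1)}{2(2-\Gamma_i)}\,,
\ee
and $\psi(u)/\kappa u^2\to1$ as $u\to0$. For a Schwarzschild black hole $\kappa$ stays finite as the list is refined, because the summed greybody factors grow only as a power of $w$. With $u_\lambda\geq\sqrt{\lambda\beta/\kappa}$, the integral and the supremum in (\ref{Sigma}) are elementary:
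\begin{align}
\Sigma_*&\geq\frac{512\pi^3}{25\kappa\,\tau}\big(M_0^{5/2}-M^{5/2}\big)^2\nonumber\\
&=\frac{6\alpha}{25\kappa}\,\frac{t_0}{\tau}\,(1-\mu^{5/2})^2\,S_0\,.
\label{length}
\end{align}
The two sides are asymptotically equal as $\tau/t_0\to\infty$, since then $u_\lambda\to0$. Bounds of this form are familiar as thermodynamic length bounds \cite{SB}, and have been applied to the Penrose process \cite{BGL}.

For $K_0=0$, no readout and $\tau\gg t_0$, the threshold is therefore
\be
\frac{M}{M_0}\simeq\sqrt{\frac{3\alpha}{25\kappa}\,\frac{t_0}{\tau}}\,.
\ee
It is a finite fraction of $M_0$ for any fixed multiple of the lifetime. To reach the Planck scale, (\ref{main}) and (\ref{length}) require
\be
\big(Q+\mE+O(1)\big)\,\tau\;\gtrsim\;\frac{512\pi^3}{25\kappa}\,M_0^5\,.
\ee
As an example, take one transparent channel in the continuum. Then $\alpha=\kappa=\pi/12$ and $\psi=\alpha u^2/(1+u)$. With $\tau=t_0$ and $Q=\mE=0$, no observer can get below $0.32M_0$.

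\emph{Soft quanta do not supply the readout.} Suppose that the observer collects the escaping quanta with $w<w_c\ll1$ in $\mathcal N$ channels, where $x_i\leq n_i$. Each such mode adds at most $2g(n_i)$ to $Q$. Until the mass first falls to $M$, this gives
\be
Q\leq\frac{\mathcal N\tau}{\pi\beta(M)}\int_0^{w_c}g\big(n(w)\big)\,dw\,.
\ee
At fixed $\mu$ and $\tau/t_0$ the right side is $O(\mathcal Nw_c\ln w_c^{-1})\,S_0$. For fixed $\mathcal N$ its coefficient vanishes in the soft limit, in line with the count of infrared modes in \cite{GZ}.

\section{Summary}

We have turned the hair-loss paradox into an inequality that holds for every unitary dynamics and every observer in the setting of Sec.~\ref{setup}, and we have shown that it is attained. The bound depends only on the initial state, the greybody factors, the final mass and the available time. It says how much a scheme based on soft hair has to measure. If the scheme measures less, the firewall appears while the black hole is still macroscopic.

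This also limits the proposed ways out. The law can be applied at the first time the mass falls to a given fraction of $M_0$, and it then involves no physics at smaller masses. A remnant or an increase of entropy at the end stage \cite{Cheng,Cheng23} can repair the single-emission condition $d_S\gg d_H$. It cannot reduce the cost already incurred.

The result has a definite scope. The mass is treated as a classical variable that obeys the mean energy balance. The dynamics that attains the bound is an information-theoretic construction, and we do not claim that gravity realizes it. Proposals that build the interior from the early radiation, or that rely on computational hardness \cite{HH}, give up the decoupling requirement and are not constrained. Whether gravitational soft hair can provide a readout of order $S_0$ remains open.

\appendix

\section{Saturation of the bound}
\label{sat}

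Here we prove part (ii) of the law. Choose constants $\eta\ll\delta\ll\zeta\ll\epsilon$ with $\zeta<1-a-c$ and $4\zeta<\mu^2$. Then let $S_0\to\infty$; the symbol $o(\cdot)$ refers to this limit. We write $\pi$ for a maximally mixed state. We suppress rounding to whole qubits and steps, which contributes only $O(1)$ to the entropies below.

Group the steps into blocks of $m=\delta S_0$. Within a block the observer sends independent thermal modes with constant occupations, and keeps their purifications. The occupations follow the optimal history with $\tau(\lambda)=\tau$, discretized for $\SBH/S_0$ by the Euler scheme with step $\delta$. They and the number of blocks are then independent of $S_0$. One step changes $\SBH$ by $-q+q^2/4\SBH$. So the duration and the total entropy production approach $\tau$ and $\Sigma_*$, with a relative error that vanishes with $\delta$.

Let $s_H$, $s_X$, $s_Y$, $s_Z$ be the entropies per step when $\gamma_H\otimes\gamma_X$ passes through the barrier. The marginal of $Z$ is a product thermal state $\gamma_Z$, with occupations $n_i-(y_i-x_i)$. Hence
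\begin{align}
\sigma&=s_Y-s_X-q\,,\nonumber\\
\Delta&\equiv s_H-s_Z-q=D(\gamma_Z\|\gamma_H)\geq0\,.
\end{align}

The black hole consists of two registers of qubits, the hair $S$ and a store $J$, together with a waste register $W$. Initially $J=C$. To \emph{create a pair} means to prepare a Bell pair and put one half in $S$ and the other in $J$. We first create pairs until $\ln(d_Sd_J)=(1-\zeta)S_0$. Let $\Sigma$ and $Q$ denote running totals. We show that at every block boundary
\begin{align}
&\|\rho_{SR}-\pi_S\otimes\rho_R\|_1=o(1)\,,\label{I1}\\
&\ln(d_Sd_J)=\SBH-\zeta S_0+O(\eta S_0)\,,\label{I2}\\
&2\ln d_J=K_0-\zeta S_0+\Sigma-Q+O(\eta S_0)\,,\label{I3}
\end{align}
and $S(W)=O(\eta S_0)$. These relations hold initially. Each block consists of four operations.

\emph{1. Measuring.} While $\ln d_S<\zeta S_0$, the observer measures a qubit of $J$ in two conjugate bases and keeps the records. This depolarizes the qubit completely, as in \cite{GPW}, and it is moved to $S$. We add $2\ln2$ to $Q$, which is at least the charge. Equations (\ref{I1})--(\ref{I3}) are preserved. There are enough qubits in $J$, by (\ref{I2}) and $4\zeta<\mu^2$.

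\emph{2. Emitting.} Take a part $S'$ of the hair with dimension $d=e^{m(s_H+2\eta)}$. Let $p_j$ and $\ket j$ be the eigenvalues and eigenvectors of $\rho_{S'}$. We convert $S'$ into $m$ copies of $H$ whose joint marginal is exactly $\gamma_H^{\otimes m}$.

Let $r_\nu$ be the probabilities of the Fock states $\ket\nu$ in $\gamma_H^{\otimes m}$. Call $\nu$ typical if $|\ln r_\nu+ms_H|\leq\eta m$. To each typical $\nu$ assign its own group of $\lfloor d\,r_\nu\rfloor$ labels $j$. This number is at most $e^{3\eta m}$. Since $d\,r_\nu\geq e^{\eta m}$, the law of large numbers shows that the groups cover a fraction $1-o(1)$ of all labels. For a covered label let $\nu(j)$ be its group, $l(j)$ its position in the group, and $\vartheta_j=\min(1,1/(d\,p_j))$. For the other labels let $\vartheta_j=0$. Apply the isometry
\begin{align}
\ket j\mapsto{}&\sqrt{\vartheta_j}\,\ket{\nu(j)}_{H^m}\ket{0,l(j)}_W\nonumber\\
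&+\sqrt{1-\vartheta_j}\,\ket\chi_{H^mW'}\ket{1,j}_W\,,
\end{align}
where $W'$ is also part of the waste.

The first branch gives $\ket\nu$ a weight of at most $r_\nu$. The second branch has total probability $p=o(1)$, by (\ref{I1}). We can therefore choose $\ket\chi$ to purify a state $\chi$ that supplies exactly the missing weights. Then $p\chi\leq\gamma_H^{\otimes m}$, and the Cauchy--Schwarz inequality gives
\begin{align}
pS(\chi)&\leq-p\,\tr\big(\chi\ln\gamma_H^{\otimes m}\big)\nonumber\\
&\leq\sqrt p\,\big[\tr\,\gamma_H^{\otimes m}(\ln\gamma_H^{\otimes m})^2\big]^{1/2}=o(m)\,.
\label{tail}
\end{align}
The new waste has entropy at most
\be
\ln2+3\eta m+p\ln d+pS(\chi)=O(\eta m)\,.
\ee

The black hole now emits one copy of $H$ per step and stores the absorbed modes $Z$. Each copy is exactly thermal and independent of $X$, so (A3) holds. Let $R_0$ be the radiation at the start of the block. At step $k$, the system $XR$ is obtained by a channel from $R_0$ and the earlier copies $H_{<k}$. Data processing and the chain rule for mutual information give
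\be
\sum_{k\in\rm block}\mE_k\leq\sum_kI(H_k\!:\!R_0H_{<k})\leq I(S'\!:\!R_0)\,.
\ee
For states at trace distance $e$, the conditional entropy of a $d$-dimensional system differs by at most $2e\ln d+g(e)$ \cite{Winter}. By (\ref{I1}), the right side is therefore $o(m)$.

Let $S''$ be the rest of the hair. Equation (\ref{I1}) also shows that $H^mS''R_0$ is within $o(1)$ of $\gamma_H^{\otimes m}\otimes\pi\otimes\rho_{R_0}$ in trace norm. So $\rho_{HXR}$ is within $o(1)$ of $\gamma_H\otimes\rho_{XR}$ at every step. By Uhlmann's theorem the reconstruction fidelity is $1-o(1)$.

\emph{3. Regrowing.} At the end of the block we split $Z^m$ into new hair $S_1$ and new store $J_1$, following the mother protocol \cite{ADHW}. We use the following form of the decoupling inequality \cite{ADHW,HP}. Let $\rho_{ZY}$ be a positive operator on a finite-dimensional space, with $Z=S_1J_1$, and apply a Haar random unitary $U$ to $Z$. Then
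\be
\int dU\,\|\rho_{S_1Y}(U)-\pi\otimes\rho_Y\|_1^2\leq\frac{d_{S_1}d_Y}{d_{J_1}}\,\tr\rho_{ZY}^2\,.
\label{dec}
\ee

Up to an error $o(1)$, the system $Z^mY^m$ is independent of $S''R_0$, and it consists of $m$ copies of a state with entropy $s_H+s_X$. Purify these copies. Project $Z^m$, $Y^m$ and the purifying system onto their typical subspaces of width $\eta$, which changes the state by $o(1)$. The typical subspaces of $Z^m$ and $Y^m$ have dimensions at most $e^{m(s_Z+\eta)}$ and $e^{m(s_Y+\eta)}$. The purity of $Z^mY^m$ equals that of the purifying system, and is at most $e^{-m(s_H+s_X-\eta)}$. Choose
\begin{align}
\ln d_{S_1}&=\tfrac m2(s_Z+s_H+s_X-s_Y)-\eta m\,,\nonumber\\
\ln d_{J_1}&=\tfrac m2(s_Z+s_Y-s_H-s_X)+2\eta m\,.
\end{align}
Both are positive for small $\eta$, by $s_Y\leq s_H$ and subadditivity. Their sum is $m(s_Z+\eta)$, so the typical subspace of $Z^m$ embeds in $S_1J_1$. The right side of (\ref{dec}) is at most $e^{-\eta m}$. Hence some $U$ restores (\ref{I1}) for the hair $S''S_1$ and the radiation $R_0Y^m$.

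The atypical part of $Z^m$ is moved to $W$ together with a flag. Since $Z^m$ is exactly thermal, the estimate (\ref{tail}) shows that this adds entropy $o(m)$.

\emph{4. Refilling.} Finally we create $m\Delta/(2\ln2)$ pairs, which preserves (\ref{I1}). Up to $O(\eta m)$, operations 2--4 change $\ln(d_Sd_J)$ by
\be
m(-s_H+s_Z+\Delta)=-mq\,,
\ee
and they change $2\ln d_J$ by
\be
m(s_Z+s_Y-s_H-s_X+\Delta)=m\sigma\,.
\ee
The total number of steps is $O(S_0)$. This proves (\ref{I2}), (\ref{I3}) and the bound on $S(W)$.

Within a block, the stored modes and the decrease of $\SBH$ each contribute $O(\delta S_0)$. The margin $\zeta S_0$ in (\ref{I2}) is much larger, so (A2) holds at every step. The number of blocks is fixed, so $\mE=o(S_0)$.

It remains to count the readout. Equations (\ref{I2}) and (\ref{I3}) give
\be
2\ln d_S=Q-\big[K_0+\Sigma-2\SBH\big]-\zeta S_0+O(\eta S_0)\,.
\ee
The bracket increases along the history. Its final value differs from $\mC$ by a fraction of $S_0$ that vanishes with $\delta$. Measurements only ever raise $\ln d_S$ to $\zeta S_0$. Therefore $Q\leq\max(\mC,0)+O(\zeta S_0)$. If $\mC<0$ and $\zeta$ is small enough, no measurement is needed. This completes the proof.

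\begin{thebibliography}{99}

\bibitem{Hawking} S.~W.~Hawking, \emph{Breakdown of predictability in gravitational collapse}, Phys. Rev. D \textbf{14} (1976) 2460.

\bibitem{Mathur} S.~D.~Mathur, \emph{The information paradox: a pedagogical introduction}, Class. Quant. Grav. \textbf{26} (2009) 224001.

\bibitem{AMPS} A.~Almheiri, D.~Marolf, J.~Polchinski and J.~Sully, \emph{Black holes: complementarity or firewalls?}, JHEP \textbf{02} (2013) 062.

\bibitem{HH} D.~Harlow and P.~Hayden, \emph{Quantum computation vs. firewalls}, JHEP \textbf{06} (2013) 085.

\bibitem{Yoshida} B.~Yoshida, \emph{Firewalls vs. scrambling}, arXiv:1902.09763; \emph{Observer-dependent black hole interior from operator collision}, Phys. Rev. D \textbf{103} (2021) 046004.

\bibitem{HPS} S.~W.~Hawking, M.~J.~Perry and A.~Strominger, \emph{Soft hair on black holes}, Phys. Rev. Lett. \textbf{116} (2016) 231301.

\bibitem{PV} S.~Pasterski and H.~Verlinde, \emph{HPS meets AMPS: how soft hair dissolves the firewall}, arXiv:2012.03850.

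\bibitem{ChengAn} P.~Cheng and Y.~An, \emph{Soft black hole information paradox: Page curve from Maxwell soft hair of a black hole}, Phys. Rev. D \textbf{103} (2021) 126020.

\bibitem{BPZ} S.~L.~Braunstein, S.~Pirandola and K.~\.Zyczkowski, \emph{Better late than never: information retrieval from black holes}, Phys. Rev. Lett. \textbf{110} (2013) 101301.

\bibitem{Cheng} P.~Cheng, \emph{Evaporating black holes and late-stage loss of soft hair}, arXiv:2108.10177.

\bibitem{Cheng23} P.~Cheng, \emph{Circumventing the black hole hair-loss problem}, Phys. Rev. D \textbf{108} (2023) 066014.

\bibitem{Page} D.~N.~Page, \emph{Time dependence of Hawking radiation entropy}, JCAP \textbf{09} (2013) 028.

\bibitem{Susskind} L.~Susskind, \emph{The transfer of entanglement: the case for firewalls}, arXiv:1210.2098.

\bibitem{Chen} H.~Z.~Chen, Z.~Fisher, J.~Hernandez, R.~C.~Myers and S.-M.~Ruan, \emph{Evaporating black holes coupled to a thermal bath}, arXiv:2007.11658.

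\bibitem{Zurek} W.~H.~Zurek, \emph{Entropy evaporated by a black hole}, Phys. Rev. Lett. \textbf{49} (1982) 1683.

\bibitem{EW} J.~Eisert and M.~M.~Wolf, \emph{Gaussian quantum channels}, arXiv:quant-ph/0505151.

\bibitem{Holevo} A.~S.~Holevo, \emph{The entropy gain of infinite-dimensional quantum evolutions}, Dokl. Math. \textbf{82} (2010) 730.

\bibitem{SB} P.~Salamon and R.~S.~Berry, \emph{Thermodynamic length and dissipated availability}, Phys. Rev. Lett. \textbf{51} (1983) 1127.

\bibitem{BGL} A.~Bravetti, C.~Gruber and C.~S.~Lopez-Monsalvo, \emph{Thermodynamic optimization of a Penrose process: an engineers' approach to black hole thermodynamics}, arXiv:1511.06801.

\bibitem{GZ} C.~Gomez and S.~Zell, \emph{Black hole evaporation, quantum hair and supertranslations}, arXiv:1707.08580.

\bibitem{GPW} B.~Groisman, S.~Popescu and A.~Winter, \emph{Quantum, classical, and total amount of correlations in a quantum state}, Phys. Rev. A \textbf{72} (2005) 032317.

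\bibitem{Winter} A.~Winter, \emph{Tight uniform continuity bounds for quantum entropies}, Commun. Math. Phys. \textbf{347} (2016) 291.

\bibitem{ADHW} A.~Abeyesinghe, I.~Devetak, P.~Hayden and A.~Winter, \emph{The mother of all protocols: restructuring quantum information's family tree}, arXiv:quant-ph/0606225.

\bibitem{HP} P.~Hayden and J.~Preskill, \emph{Black holes as mirrors: quantum information in random subsystems}, JHEP \textbf{09} (2007) 120.

\end{thebibliography}

\end{document}
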